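\documentclass{article}
\usepackage[paper=a4paper,left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{booktabs,enumerate}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\I}{[0,1]}
\newcommand{\Om}{\Omega_{\rho,\gamma}}
\newcommand{\rhoup}{\overline{\rho}}
\DeclareMathOperator{\sgn}{sgn}

\title{\textbf{A short proof of the exact region determined by\\ Spearman's rho and Gini's gamma}}
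\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ansari, Rockel and Steinma\ss{}l that describes all pairs of values of Spearman's rho and Gini's gamma. The original proof takes its hardest ingredient, an optimal coupling with its dual potential, from the separate solution of the rho--footrule problem. We obtain both from one observation: after the unit interval is wrapped around a circle of suitable length, the optimal coupling is a shift by one half in the quantile scale. This gives a single formula for the coupling and reduces dual feasibility to Young's inequality. The estimates needed to pass from footrule to gamma then follow from one contact point of the potential, with no case distinction in the parameter.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two rank correlations computed from the same pair of random variables constrain each other, and their exact region records this constraint completely. Let $\CC$ be the class of bivariate copulas. For $(U,V)\sim C\in\CC$, Spearman's rho and Gini's gamma are
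\begin{equation}\label{eq:defs}
\rho(C)=12\,\E[UV]-3,\qquad
\gamma(C)=2\,\E\bigl[|U+V-1|-|U-V|\bigr];
\end{equation}
see \citet[Section~5.1]{nelsen} for background. Both equal $1$ at the copula $M$ of $(U,U)$ and $-1$ at the copula $W$ of $(U,1-U)$. This paper concerns their exact region and its upper boundary,
\[
\Om\coloneqq\{(\rho(C),\gamma(C)):C\in\CC\},\qquad
\rhoup(g)\coloneqq\sup\{\rho(C):C\in\CC,\ \gamma(C)=g\}.
\]

The corresponding problem for Kendall's tau and Spearman's rho was solved by \citet{schreyer}, and further pairs were treated in \citep{beta,footgamma,tau}. For rho and Spearman's footrule, partial results of \citet{kbs} and \citet{tst} were completed by \citet{AR}, who used optimal transport. Building on that solution, \citet{ARS} determined $\Om$. Their result, \citep[Theorem~1.1]{ARS}, is the following. The explicit functions $G$ and $P$ are given in \eqref{eq:boundary}, and the copulas $C_\theta$ in Definition~\ref{def:copulas}.

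\begin{theorem}[The exact rho--gamma region]\label{thm:main}
The functions $G$ and $P$ are continuous on $[0,\infty]$, and $G([0,\infty])=[-1,1]$. For every $\theta\in[0,\infty]$,
\begin{equation}\label{eq:maximum}
\rhoup(G(\theta))=\max\{\rho(C):C\in\CC,\ \gamma(C)=G(\theta)\}=P(\theta),
\end{equation}
and $C_\theta$ is a maximizer. The region is
\begin{equation}\label{eq:region}
\Om=\bigl\{(r,g):-1\le g\le1,\ -\rhoup(-g)\le r\le\rhoup(g)\bigr\}.
\end{equation}
It is compact, convex and centrally symmetric. The function $\rhoup$ is continuous, concave and strictly increasing, and $\rhoup(\pm1)=\pm1$.
\end{theorem}

The proof in \citep{ARS} splits the centred ranks into signs and magnitudes, and then glues a parabola to a rescaled dual potential for the auxiliary problem
\begin{equation}\label{eq:aux}
\text{minimize}\quad\E\bigl[(U_0-V_0)^2-s|U_0-V_0|\bigr]
\quad\text{over all couplings of }U_0,V_0\text{ uniform on }\I.
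\end{equation}
We keep this plan. The sign--magnitude decomposition, the form of $C_\theta$, the glued potential and the solution of \eqref{eq:aux} for $s\ge1$ are all due to \citep{ARS}. The main difficulty is \eqref{eq:aux} for $s<1$, which \citep{ARS} takes from six lemmas of \citep{AR}. Our contribution is a direct solution of this case and a shorter verification of the gluing; see Table~\ref{tab:comparison}. No result of either paper is assumed.

\begin{table}[t]
\centering
\small
\caption{The steps in which the two proofs of Theorem~\ref{thm:main} differ.}
\label{tab:comparison}
\begin{tabular}{@{}p{0.25\linewidth}p{0.36\linewidth}p{0.31\linewidth}@{}}
\toprule
Step & Proof in \citep{ARS} & Present proof\\
\midrule
Optimal coupling in \eqref{eq:aux} & Taken from \citep[Lemmas~3.3, 4.3, 4.5]{AR} & One formula, \eqref{eq:coupling}\\[1mm]
Dual potential for \eqref{eq:aux} & Taken from \citep[Lemmas~5.3--5.5]{AR} & Two derivatives, \eqref{eq:partials}\\[1mm]
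Bounds on the gluing point & Computed on three parameter branches & One contact point, \eqref{eq:c-bound}\\[1mm]
Lower bound on the glued potential & Lipschitz estimate for the auxiliary potential & The same contact point, \eqref{eq:f-chain}\\
\bottomrule
\end{tabular}
\end{table}

The idea is as follows. Up to a constant, the cost in \eqref{eq:aux} is $(|u-v|-s/2)^2$, so one would like to move every point by $\pm s/2$. Modulo $s$, these two moves coincide. We therefore wrap $\I$ around a circle of length $s$ and shift the wrapped uniform law by $1/2$ in its quantile scale. On the real line, this shift is an increasing map $T$ with $T(T(u))=u+s$. Since $T^{-1}=T-s$, Young's inequality for the pair $T,T^{-1}$ involves only one function, and this function yields the potential.

These devices have precedents in other problems. Quantile shifts solve convex transport problems on the circle \citep{delon} and one-dimensional problems with repulsive costs \citep{seidl,colombo}. Reduction of uniform variables modulo a spacing is used by \citet{mao} and \citet{chaudhary} to study sums of two uniforms.

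Section~\ref{sec:param} defines $G$ and $P$. Section~\ref{sec:construction} solves \eqref{eq:aux} and constructs $C_\theta$. Section~\ref{sec:proof} proves the supporting inequalities and Theorem~\ref{thm:main}.

\section{The boundary parametrization}\label{sec:param}

We use the notation of \citep{ARS}, mostly without the subscript $\theta$. Let $0<\theta<\infty$ and $s=1/\theta$. For $\theta\le1$, put
\begin{equation}\label{eq:mqc-small}
m=\frac12,\qquad q=\frac14,\qquad c=\frac38-\frac s2.
\end{equation}
For $\theta>1$, put $N=\lfloor\theta\rfloor$, $L=1/(2N)$, $R=1/(2N+2)$ and
\[
\ell=\begin{cases}L,&s\ge L+R,\\ R,&s<L+R,\end{cases}
\qquad \delta=s-2\ell,\qquad p=1-2N(N+1)|\delta|,
\]
and define
\begin{equation}\label{eq:mqc-large}
m=\ell+N(N+1)\delta|\delta|,\qquad
q=\ell(2m-\ell)+\frac23N(N+1)|\delta|^3,\qquad
c=\frac{\ell^2-s\ell-\ell p\delta}{2}.
\end{equation}
Equivalently, $m=\ell+(1-p)\delta/2$ and $q=\ell^2+(1-p)(\ell\delta+\delta^2/3)$. Thus $m$ and $q$ are the first two moments of the law
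\begin{equation}\label{eq:law}
\text{mass $p$ at $\ell$, and mass $1-p$ spread uniformly between $\ell$ and $\ell+\delta=s-\ell$.}
\end{equation}
In both regimes, let
\begin{equation}\label{eq:split}
\alpha=\frac{1+\sqrt{1+2\theta^2c}}{2},\qquad
t=\frac1{\theta+\alpha},\qquad a=\alpha t,\qquad z=\theta t.
\end{equation}
The radicand is positive by Lemma~\ref{lem:split} below. Note that $a+z=1$ and $t=sz$. Finally,
\begin{equation}\label{eq:boundary}
G(\theta)=1-2a^2-z^2m,\qquad P(\theta)=1-2a^3-\frac32z^3q,
\end{equation}
with $G(0)=P(0)=-1$ and $G(\infty)=P(\infty)=1$.

\section{The wrapped half shift and the extremal copulas}\label{sec:construction}

Throughout this section and Section~\ref{sec:gluing}, $\theta\in(0,\infty)$ is fixed unless stated otherwise.

\subsection{Signs and magnitudes}

For $(U,V)\sim C$, let $X=2U-1$ and $Y=2V-1$. The magnitudes $A=|X|$ and $B=|Y|$ are uniform on $\I$, and $S=\sgn(XY)$ equals $\pm1$ almost surely. By \eqref{eq:defs}, $\rho(C)=3\,\E[XY]$ and $\gamma(C)=\E[|X+Y|-|X-Y|]$, that is,
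\begin{equation}\label{eq:signed}
\rho(C)=3\,\E[SAB],\qquad\gamma(C)=2\,\E[S\min(A,B)].
\end{equation}

\subsection{Solving the auxiliary problem}

\begin{proposition}[Coupling and potential]\label{prop:aux}
There are random variables $U_0,V_0$, each uniform on $\I$, a continuous function $h\colon\I\to\R$ and a point $d\in\I$ such that, with
\[
\Psi(u,v)\coloneqq(u-v)^2-s|u-v|-h(u)-h(v),
\]
the following hold.
\begin{enumerate}[(i)]
\item $\Psi\ge0$ on $\I^2$, $\Psi(U_0,V_0)=0$ almost surely, and $\Psi(0,d)=0$.
\item $\E|U_0-V_0|=m$, $\E(U_0-V_0)^2=q$ and $h(0)=c$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\theta\le1$, take $V_0=U_0+\frac12\pmod1$, $d=\frac12$ and $h(u)=-\frac18-(s-1)|u-\frac12|$. Then (ii) is clear, and
\[
\Psi(u,v)=\bigl(|u-v|-\tfrac12\bigr)^2+(s-1)\bigl(|u-\tfrac12|+|v-\tfrac12|-|u-v|\bigr)
\]
is nonnegative and vanishes when $|u-v|=\frac12$.

Now let $\theta>1$, and put $\kappa=(N+1)(1-Ns)\in[0,1)$. Let $n$ be the $1$-periodic function equal to $N+1$ on $[0,\kappa)$ and to $N$ on $[\kappa,1)$, and let
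\[
Q(w)=\int_0^w\frac{\mathrm{d}x}{n(x)},\qquad w\in\R.
\]
This is an increasing, piecewise linear bijection of $\R$; on $\I$, it is the quantile function of a uniform variable reduced modulo $s$. We have
\[
Q(1)=\frac{\kappa}{N+1}+\frac{1-\kappa}{N}=s,\qquad
Q(w+1)=Q(w)+s,\qquad Q(N+\kappa)=Ns+\frac{\kappa}{N+1}=1.
\]

\emph{The coupling.}
Let $\omega$ and $\xi$ be independent and uniform on $[0,1)$, let $\omega'=\omega+\frac12\pmod1$, and set
\begin{equation}\label{eq:coupling}
Z=\omega+\lfloor n(\omega)\xi\rfloor,\qquad
Z'=\omega'+\lfloor n(\omega')\xi\rfloor,\qquad
(U_0,V_0)=\bigl(Q(Z),Q(Z')\bigr).
\end{equation}
Given $\omega$, the integer $\lfloor n(\omega)\xi\rfloor$ is uniform on $\{0,\dots,n(\omega)-1\}$. Hence $Z$ has density $1/n$ on $[0,N+\kappa)$, and so does $Z'$. Their distribution function on this interval is $Q$, so $U_0$ and $V_0$ are uniform on $\I$.

The variable $\eta=\min(\omega,\omega')$ is uniform on $[0,\frac12)$. Since $n(\eta)-n(\eta+\frac12)\in\{0,1\}$, also
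\[
e\coloneqq\lfloor n(\eta)\xi\rfloor-\lfloor n(\eta+\tfrac12)\xi\rfloor\in\{0,1\}.
\]
Up to their order and a common integer shift, $Z$ and $Z'$ equal $\eta+e$ and $\eta+\frac12$. With $\Delta(w)\coloneqq Q(w+\frac12)-Q(w)$, this gives
\begin{equation}\label{eq:distance}
|Z-Z'|=\tfrac12,\qquad
|U_0-V_0|=\begin{cases}\Delta(\eta),&e=0,\\ s-\Delta(\eta),&e=1.\end{cases}
\end{equation}

\emph{The potential.}
The map $T(u)=Q(Q^{-1}(u)+\frac12)$ is an increasing, piecewise linear bijection of $\R$. It satisfies $T(T(u))=u+s$, so $T^{-1}=T-s$. Put $d=T(0)=\Delta(0)\in(0,s)$, and define $h$ on $\R$ by
\[
h'(u)=s-2\bigl(T(u)-u\bigr),\qquad h(0)+h(d)=d^2-sd.
\]
The function $\Phi(u,v)=(v-u)^2-s(v-u)-h(u)-h(v)$ on $\R^2$ has partial derivatives
\begin{equation}\label{eq:partials}
\partial_u\Phi=2\bigl(T(u)-v\bigr),\qquad
\partial_v\Phi=2\bigl(T(v)-s-u\bigr)=2\bigl(T^{-1}(v)-u\bigr).
\end{equation}
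Both vanish on the graph of $T$, so $\Phi(u,T(u))=\Phi(0,d)=0$ for all $u$. As $T^{-1}$ is increasing,
\[
\Phi(u,v)=2\int_{T(u)}^v\bigl(T^{-1}(y)-u\bigr)\de y\ge0,
\]
which is Young's inequality. Now $\Psi$ is symmetric and agrees with $\Phi$ for $u\le v$. Moreover, $|Z-Z'|=\frac12$ means that $\max(U_0,V_0)=T(\min(U_0,V_0))$. This proves (i).

\emph{The constants.}
From $s=2R\kappa+2L(1-\kappa)$ we get $\ell=L$ exactly when $\kappa\le\frac12$, and $p=|1-2\kappa|$. Split $[0,\frac12]$, up to an endpoint, into
\[
J_0=[\kappa,\tfrac12],\ \ J_1=(0,\kappa)\quad\text{if }\kappa\le\tfrac12,
\qquad\quad
J_0=[0,\kappa-\tfrac12],\ \ J_1=(\kappa-\tfrac12,\tfrac12)\quad\text{if }\kappa>\tfrac12.
\]
In either case $J_0$ has length $p/2$. For $w\in J_0$, we have $n=1/(2\ell)$ on $(w,w+\frac12)$, so $\Delta(w)=\ell$. For $w\in J_1$, we have $n(w)=N+1$ and $n(w+\frac12)=N$, so $\Delta$ is affine on $J_1$. Because $\Delta(0)+\Delta(\frac12)=s$, its values at the two ends of $J_1$ are $\ell$ and $s-\ell$. In particular, $d\in\{\ell,s-\ell\}$.

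Given $\eta\in J_0$, we have $e=0$ and $|U_0-V_0|=\ell$ almost surely. Given $\eta\in J_1$, both $\Delta(\eta)$ and $s-\Delta(\eta)$ are uniform between $\ell$ and $s-\ell$, and $e=\lfloor(N+1)\xi\rfloor-\lfloor N\xi\rfloor$ is independent of $\eta$. By \eqref{eq:distance}, $|U_0-V_0|$ therefore has the law \eqref{eq:law}, with moments $m$ and $q$.

Finally, the substitution $u=Q(w)$ gives
\[
h(d)-h(0)=\int_0^{1/2}\frac{s-2\Delta(w)}{n(w)}\de w=\frac p2\cdot\delta\cdot2\ell=\ell p\delta,
\]
because the integrand is odd about the midpoint of $J_1$ and equals $2\ell\delta$ inside $J_0$. Together with $h(0)+h(d)=d^2-sd=\ell^2-s\ell$, this yields $h(0)=c$.
\end{proof}

The contact point $(0,d)$ supplies all the estimates that we need for the parameters in \eqref{eq:split}.

\begin{lemma}[The gluing point]\label{lem:split}
We have $\frac12\le1+2\theta^2c\le1$, and hence $\frac12<\alpha\le1$. Moreover,
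\begin{equation}\label{eq:split-bounds}
z^2c=-2a(t-a),\qquad \frac t2<a\le t\le a+zd.
\end{equation}
\end{lemma}

\begin{proof}
From $\Psi(u,u)\ge0$ we get $h\le0$. Since $\Psi(0,d)=0$,
\begin{equation}\label{eq:c-bound}
0\le-c=d(s-d)+h(d)\le d(s-d)\le\min\{s^2/4,\ sd\}.
\end{equation}
This gives the bounds on the radicand and on $\alpha$, and thus $t/2<a\le t$. Multiplying $\alpha^2-\alpha=\theta^2c/2$ by $2t^2$ gives the identity in \eqref{eq:split-bounds}. Lastly, $t-a\le2a(t-a)/t=-zc/s\le zd$.
\end{proof}

\subsection{The copulas and their coefficients}

\begin{definition}[{The family $C_\theta$, after \citep[Definition~3.8]{ARS}}]\label{def:copulas}
With probability $a$, let $A=B$ be uniform on $[0,a]$ and let $S=-1$. With probability $z$, let $(A,B)=(a+zU_0,a+zV_0)$, with $(U_0,V_0)$ as in Proposition~\ref{prop:aux}, and let $S=1$. Let $\varepsilon$ be a fair sign independent of $(A,B,S)$. Then $C_\theta$ is the distribution function of
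\[
\Bigl(\frac{1+\varepsilon A}{2},\ \frac{1+\varepsilon SB}{2}\Bigr).
\]
In addition, $C_0=W$ and $C_\infty=M$.
\end{definition}

Here $A$ and $B$ are uniform on $\I$, and each of $\varepsilon$ and $\varepsilon S$ is a fair sign independent of $(A,B)$. So $C_\theta$ is a copula, and its magnitudes and sign are $(A,B,S)$.

\begin{proposition}[Coefficients of $C_\theta$]\label{prop:coefficients}
For all $\theta\in[0,\infty]$, $\gamma(C_\theta)=G(\theta)$ and $\rho(C_\theta)=P(\theta)$.
\end{proposition}

\begin{proof}
The cases $\theta\in\{0,\infty\}$ are clear. Otherwise, use $2\min(A,B)=A+B-|A-B|$ and $2AB=A^2+B^2-(A-B)^2$ in \eqref{eq:signed}:
\begin{align*}
\gamma(C_\theta)&=2\,\E\min(A,B)-4\,\E[A\,\mathbf 1_{\{S=-1\}}]=1-z^2m-2a^2,\\
\rho(C_\theta)&=3\,\E[AB]-6\,\E[A^2\,\mathbf 1_{\{S=-1\}}]=1-\tfrac32z^3q-2a^3.\qedhere
\end{align*}
\end{proof}

\begin{remark}
This computation uses $(U_0,V_0)$ only through $m$ and $q$. Theorem~\ref{thm:main} therefore holds for the copula built from any coupling with these two moments, including the one used in \citep{ARS}. In fact the two couplings coincide, by the uniqueness statement in \citep[Theorem~1.1]{AR}, which we do not need.
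\end{remark}

\section{The supporting inequalities and proof of exactness}\label{sec:proof}

\subsection{A potential for the magnitudes}\label{sec:gluing}

Following \citep[Section~4.1]{ARS}, define
\[
f(x)=\begin{cases}
\dfrac{x(t-x)}{2},&0\le x\le a,\\[3mm]
\dfrac{x(x-t)}{2}-\dfrac{z^2}{2}\,h\Bigl(\dfrac{x-a}{z}\Bigr),&a\le x\le1.
\end{cases}
\]
The two expressions agree at $a$, by $h(0)=c$ and the identity in \eqref{eq:split-bounds}. For $x=a+zu$ and $y=a+zv$ with $u,v\in\I$, the relations $2\min(x,y)=x+y-|x-y|$ and $t=sz$ give
\begin{equation}\label{eq:rescale}
f(x)+f(y)-\bigl(xy-t\min(x,y)\bigr)=\frac{z^2}{2}\,\Psi(u,v)\ge0.
\end{equation}

\begin{lemma}[Dual feasibility]\label{lem:feasible}
If $0\le x\le y\le1$, then $f(x)+f(y)\ge x\,|y-t|$.
\end{lemma}

\begin{proof}
Let $y_0=a+zd$, so that $t\le y_0\le1$ by \eqref{eq:split-bounds}. For any $x\in[a,1]$, \eqref{eq:rescale} and $\Psi(0,d)=0$ give
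\begin{equation}\label{eq:f-chain}
f(x)+f(y_0)\ge x(y_0-t)\ge a(y_0-t)=f(a)+f(y_0).
\end{equation}
Thus $f\ge f(a)=a(t-a)/2$ on $[a,1]$. Since $t/2<a\le t$, it follows that
\begin{equation}\label{eq:f-lower}
f(x)\ge\max\{0,\ x(t-x)/2\}\qquad\text{for all }x\in\I.
\end{equation}

Now let $x\le y$. If $y\le t$, then $x(t-y)$ is at most $x(t-x)$ and at most $y(t-y)$. So it is at most their average, and \eqref{eq:f-lower} proves the claim. If $y>t$ and $x\ge a$, the claim is \eqref{eq:rescale}. If $y>t$ and $x<a$, then $f(x)\ge\frac xaf(a)$ and $f(y)\ge0$, so \eqref{eq:rescale} at $(a,y)$ gives
\[
f(x)+f(y)\ge\frac xa\bigl(f(a)+f(y)\bigr)\ge x(y-t).\qedhere
\]
\end{proof}

\begin{theorem}[Supporting lines]\label{thm:support}
For $0<\theta<\infty$ and every $C\in\CC$,
\begin{equation}\label{eq:support}
\rho(C)-\tfrac32t\,\gamma(C)\le P(\theta)-\tfrac32t\,G(\theta).
\end{equation}
\end{theorem}

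\begin{proof}
By \eqref{eq:signed} and Lemma~\ref{lem:feasible},
\[
\rho(C)-\tfrac32t\,\gamma(C)=3\,\E\bigl[S\min(A,B)\{\max(A,B)-t\}\bigr]
\le3\,\E[f(A)+f(B)]=6\int_0^1f(x)\de x.
\]
For $C=C_\theta$ this is an equality. Indeed, on $\{S=-1\}$ we have $A=B\le a$, and both integrands equal $A(t-A)$. On $\{S=1\}$ they agree almost surely, by \eqref{eq:rescale} and $\Psi(U_0,V_0)=0$. Proposition~\ref{prop:coefficients} now identifies the bound with the right-hand side of \eqref{eq:support}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\emph{Maximality.}
For $0<\theta<\infty$, \eqref{eq:maximum} and its attainment by $C_\theta$ follow from Theorem~\ref{thm:support} and Proposition~\ref{prop:coefficients}. For $\theta=\infty$, they follow from $\rho\le1$. For $\theta=0$, note that $2S\min(A,B)\ge-(A+B)$ and $\E[A+B]=1$. By \eqref{eq:signed}, $\gamma(C)=-1$ thus forces $A=B$ and $S=-1$ almost surely, that is, $C=W$.

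\emph{The curve.}
The triple $(m,q,c)$ is continuous in $\theta$ except possibly where its formula changes. At an integer $\theta=N$, both one-sided formulas give $\bigl(\frac1{2N},\frac1{4N^2},-\frac1{8N^2}\bigr)$. At $s=L+R$ we have $p=0$, and either choice of $\ell$ gives $c=-LR/2$ and the uniform law on $[R,L]$ in \eqref{eq:law}. Hence $G$ and $P$ are continuous on $(0,\infty)$. Since $\frac12<\alpha\le1$, the quantity $a=\alpha/(\theta+\alpha)$ tends to $1$ as $\theta\to0$ and to $0$ as $\theta\to\infty$. Also $0\le q\le m\le\min(1,s)$. So $G$ and $P$ are continuous at $0$ and $\infty$ too. As $|\gamma|\le1$ by \eqref{eq:signed}, the intermediate value theorem gives $G([0,\infty])=[-1,1]$. The graph of $\rhoup$ is therefore the compact set $\{(G(\theta),P(\theta)):\theta\in[0,\infty]\}$. Consequently $\rhoup$ is continuous, and $\rhoup(\pm1)=\pm1$.

\emph{The region.}
Replacing $V$ by $1-V$ changes the sign of $S$, and hence of both coefficients, so $\Om$ is centrally symmetric. It is convex because $\CC$ is convex and $\rho,\gamma$ are affine. Its section at $g$ is thus an interval with maximum $\rhoup(g)$ and minimum $-\rhoup(-g)$. This is \eqref{eq:region}. Compactness follows from the continuity of $\rhoup$, and concavity of $\rhoup$ from the convexity of $\Om$. Finally, let $-1\le g_1<g_2<1$ and write $g_2=G(\theta)$ with $0<\theta<\infty$. Then \eqref{eq:support} gives
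\[
\rhoup(g_1)\le\rhoup(g_2)-\tfrac32t\,(g_2-g_1)<\rhoup(g_2).
\]
So $\rhoup$ is strictly increasing on $[-1,1)$, and by continuity on $[-1,1]$.
\end{proof}

\begin{thebibliography}{14}

\bibitem[Ansari and Rockel(2026)]{AR}
J.~Ansari and M.~Rockel.
\newblock The exact Spearman rho--footrule region via optimal transport with applications to finite rankings, mixability, and Chatterjee's rank correlation.
\newblock Preprint, arXiv:2608.20176v1, 2026.

\bibitem[Ansari et~al.(2026)Ansari, Rockel, and Steinma\ss{}l]{ARS}
J.~Ansari, M.~Rockel, and S.~Steinma\ss{}l.
\newblock The exact region determined by Spearman's rho and Gini's gamma.
\newblock Preprint, arXiv:2609.19890, 2026.

\bibitem[Chaudhary and Khandelwal(2026)]{chaudhary}
P.~Chaudhary and K.~Khandelwal.
\newblock Sums of two dependent uniform random variables: a characterization by joint tail bounds.
\newblock Preprint, arXiv:2610.24197, 2026.

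\bibitem[Colombo et~al.(2015)Colombo, De~Pascale, and Di~Marino]{colombo}
M.~Colombo, L.~De~Pascale, and S.~Di~Marino.
\newblock Multimarginal optimal transport maps for one-dimensional repulsive costs.
\newblock \emph{Canad. J. Math.}, 67(2):350--368, 2015.

\bibitem[Delon et~al.(2010)Delon, Salomon, and Sobolevski]{delon}
J.~Delon, J.~Salomon, and A.~Sobolevski.
\newblock Fast transport optimization for Monge costs on the circle.
\newblock \emph{SIAM J. Appl. Math.}, 70(7):2239--2258, 2010.

\bibitem[Kokol~Bukov\v{s}ek et~al.(2021)Kokol~Bukov\v{s}ek, Ko\v{s}ir, Moj\v{s}kerc, and Omladi\v{c}]{beta}
D.~Kokol~Bukov\v{s}ek, T.~Ko\v{s}ir, B.~Moj\v{s}kerc, and M.~Omladi\v{c}.
\newblock Spearman's footrule and Gini's gamma: local bounds for bivariate copulas and the exact region with respect to Blomqvist's beta.
\newblock \emph{J. Comput. Appl. Math.}, 390:113385, 2021.

\bibitem[Kokol~Bukov\v{s}ek and Moj\v{s}kerc(2022)]{footgamma}
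D.~Kokol~Bukov\v{s}ek and B.~Moj\v{s}kerc.
\newblock On the exact region determined by Spearman's footrule and Gini's gamma.
\newblock \emph{J. Comput. Appl. Math.}, 410:114212, 2022.

\bibitem[Kokol~Bukov\v{s}ek and Stopar(2023)]{tau}
D.~Kokol~Bukov\v{s}ek and N.~Stopar.
\newblock On the exact regions determined by Kendall's tau and other concordance measures.
\newblock \emph{Mediterr. J. Math.}, 20(3):147, 2023.

\bibitem[Kokol~Bukov\v{s}ek and Stopar(2024)]{kbs}
D.~Kokol~Bukov\v{s}ek and N.~Stopar.
\newblock On the exact region determined by Spearman's rho and Spearman's footrule.
\newblock \emph{J. Comput. Appl. Math.}, 2024. arXiv:2212.02443.

\bibitem[Mao et~al.(2019)Mao, Wang, and Wang]{mao}
T.~Mao, B.~Wang, and R.~Wang.
\newblock Sums of standard uniform random variables.
\newblock \emph{J. Appl. Probab.}, 56(3):918--936, 2019.

\bibitem[Nelsen(2006)]{nelsen}
R.~B. Nelsen.
\newblock \emph{An Introduction to Copulas}.
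\newblock Springer, New York, second edition, 2006.

\bibitem[Schreyer et~al.(2017)Schreyer, Paulin, and Trutschnig]{schreyer}
M.~Schreyer, R.~Paulin, and W.~Trutschnig.
\newblock On the exact region determined by Kendall's $\tau$ and Spearman's $\rho$.
\newblock \emph{J. R. Stat. Soc., Ser. B}, 79(2):613--633, 2017.

\bibitem[Seidl(1999)]{seidl}
M.~Seidl.
\newblock Strong-interaction limit of density-functional theory.
\newblock \emph{Phys. Rev. A}, 60(6):4387--4395, 1999.

\bibitem[Tschimpke et~al.(2025)Tschimpke, Schreyer, and Trutschnig]{tst}
M.~Tschimpke, M.~Schreyer, and W.~Trutschnig.
\newblock Revisiting the region determined by Spearman's $\rho$ and Spearman's footrule $\phi$.
\newblock \emph{J. Comput. Appl. Math.}, 2025. arXiv:2404.00398.

\end{thebibliography}
\end{document}
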